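\documentclass[12pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}[lem]{Proposition}
\newtheorem*{teo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{taller}[lem]{$\!\!$}
\newcommand{\heading}[1]{\begin{taller}\textbf{#1}\end{taller}}

\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Kp}{\mathbb{K}_p}
\newcommand{\Dp}{\mathbb{D}_p}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\pto}{\rightharpoonup}

\begin{document}

\title{\Large\textbf{DIRECTED HEREDITARY SPECIES AND CHAINS OF PARTITIONS}}
\author{Claude}
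\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cebrian and Forero that connected directed hereditary species yield monoidal decomposition spaces, comodule bialgebras and operadic categories. We replace their pseudosimplicial groupoid by an equivalent strict one, whose objects form the nerve of a poset of partitions and whose active maps are discrete fibrations. The pullback conditions are then read off from that nerve. The combinatorial input is one lemma on quotients of posets. The same proof gives the decomposition spaces and operadic categories of the non-connected variant. For that variant the comodule bialgebra statement is false in general: it holds exactly for species supported on chains and antichains.
\end{abstract}

\tableofcontents

\section*{Introduction}

The decomposition spaces of G\'alvez, Kock, and Tonks~\cite{GKT1,GKT2}, which are the $2$-Segal spaces of Dyckerhoff and Kapranov~\cite{DK}, lift incidence coalgebras from vector spaces to groupoids. Two constructions of Schmitt~\cite{Sch93} have been lifted in this way. Restriction species were treated in~\cite{GKT:restr}, along with a directed version in which posets take the place of sets. Hereditary species were treated by Carlier~\cite{Car}, who also obtained from them comodule bialgebras and operadic categories in the sense of Batanin and Markl~\cite{BM}.

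Cebrian and Forero~\cite{CF} found the directed counterpart of Carlier's results. A \emph{connected directed hereditary species} is a functor on the category $\Kp$ of connected posets and partially defined contractions. Their examples include the comodule bialgebra of trees of Calaque, Ebrahimi-Fard, and Manchon~\cite{CEM} and a poset form of the comodule bialgebra of finite topologies of Fauvet, Foissy, and Manchon~\cite{FFM}. Their main result, \cite[Propositions 6.1--6.4, 7.8 and 8.10]{CF}, is the following.

\begin{teo}
Let $H\colon\Kp\to\Grpd$ be a connected directed hereditary species.
\begin{enumerate}
\item[(1)] Families of chains of contractions of $H$-structures form a monoidal decomposition space $\HH$, whose comultiplication sums over contractions, with the fibres on the left and the quotient on the right. It is complete, locally discrete and of locally finite length. It is locally finite if the groupoids $H[P]$ have finite automorphism groups.
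\item[(2)] The incidence bialgebra of the directed restriction species underlying $H$ is a left comodule bialgebra over the incidence bialgebra of $\HH$.
\item[(3)] If $H$ is $\Set$-valued, then $H$-structures and contractions form an operadic category, functorially in $H$.
\end{enumerate}
\end{teo}

The same statements are made in \cite[\S9]{CF} for a non-connected variant, with collapse maps in place of contractions. We treat both variants, and make two corrections. The hypothesis on automorphism groups in (1) is not stated in~\cite{CF}, but it is necessary. In the non-connected variant (1) and (3) hold, whereas (2) fails on a poset with three elements; Proposition~\ref{prop:sharp} determines the species for which it is true.

The proof in~\cite{CF} first builds a pseudosimplicial groupoid of contractions. Its decomposition axiom is checked by gluing contractions and showing that a functor between fibres is essentially surjective, full and faithful. Completeness, finiteness and monoidality have their own arguments, and the results are then transferred to $\HH$. Part (2) uses the decomposition spaces of~\cite{GKT:restr} and a second gluing construction. Part (3) rests on the simplicial characterisation of operadic categories by Batanin, Kock, and Weber~\cite{BKW}, which involves a substantial coherence theorem.

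Our starting point is to keep the ambient structure fixed. An $n$-simplex will be a chain $\pi_0\le\dots\le\pi_n$ of partitions of a list of $H$-structures, and \emph{every} face map, including the two outer ones, deletes a term. Restrictions and quotients appear only in the definition of the arrows between such chains. The objects therefore form the nerve of a poset, and the active maps turn out to be discrete fibrations. The decomposition axiom, the culf conditions, completeness and the finiteness of fibres all pass from the nerve to the simplicial groupoid at once. With lower sets in place of partitions, the same construction gives the second bialgebra. Part (2) then comes down to the fact that a cut determines a partition, and (3) to the fact that increasing injections compose. We use no lemma of~\cite{CF} and none of the results of \cite{GKT:restr} or~\cite{BKW}.

Several ingredients have earlier sources. Section~\ref{sec:minors} is a groupoid version of the reduction of an incidence coalgebra by an order-compatible relation, due to Doubilet, Rota, and Stanley~\cite{DRS} and developed by Schmitt~\cite{Sch94}; reductions are related to culf maps in~\cite{GKT:comb}. The partitions we use are the connected compatible partitions of Stanley's description of the faces of order polytopes~\cite{Sta}. The correspondence~\eqref{eq:interval} has a counterpart for topologies in~\cite{FFM}. At the linear level, Foissy~\cite{Foi} obtains comodule bialgebras from coproducts indexed by equivalence relations, and Fl\o ystad and Manchon~\cite{FM} study cointeraction through faces of cones. For (3) we return to Carlier's method of checking the axioms directly. What we add is the strict model, the resulting proof, and the two corrections. The comparison with finite topologies in \cite[\S\S4--5]{CF} plays no part in the Theorem and is not discussed.

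\subsection*{Organisation of the paper}

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:partitions} contains the lemma on quotients (\ref{lem:key}). Section~\ref{sec:minors} builds a decomposition space on the nerve of a poset (\ref{prop:minors}). The three parts of the Theorem are proved in Sections \ref{sec:H}, \ref{sec:comodule} and~\ref{sec:operadic}. Section~\ref{sec:collapse} deals with the non-connected variant.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard; see \cite{GKT1,GKT2}.

\heading{Discrete fibrations}

A functor of groupoids $p\colon E\to G$ is a \emph{discrete fibration} if, for each object $e$, every arrow out of $p(e)$ lifts uniquely to an arrow out of $e$. Its homotopy fibre over $a$ is then the set $E_a$ of objects above $a$. Since homotopy pullbacks are detected on homotopy fibres, we have the following.

\begin{lem}\label{lem:objects}
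Suppose that two parallel sides of a strictly commutative square of groupoids are discrete fibrations. If the square is a pullback on sets of objects, then it is a homotopy pullback.\qed
\end{lem}

\heading{Decomposition spaces}

A map in the simplex category is \emph{active} if it preserves both end points, and \emph{inert} if it is the inclusion of a subinterval. A simplicial groupoid $\XX$ is a \emph{decomposition space} if it takes each pushout of an active map along an inert map to a homotopy pullback. Two parallel sides of such a square are active. The nerve of a poset is an example: there the axiom says that the ways of subdividing a segment of a chain do not depend on the rest of the chain.

A simplicial map is \emph{culf} if its naturality squares at active maps are homotopy pullbacks. A decomposition space is \emph{monoidal} if it has a monoid structure whose product and unit are culf. It is \emph{complete} if the homotopy fibres of $s_0\colon\XX_0\to\XX_1$ are empty or contractible. It is \emph{locally discrete} if $s_0$ and $d_1\colon\XX_2\to\XX_1$ have discrete homotopy fibres, and \emph{locally finite} if these fibres are finite and $\XX_1$ has finite automorphism groups. It has \emph{locally finite length} if the non-degenerate simplices with any given long edge have bounded dimension.

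\heading{Incidence bialgebras}

A span of groupoids $G\xleftarrow{p}E\xrightarrow{q}G'$ defines a \emph{linear functor} $q_!p^*\colon\Grpd_{/G}\to\Grpd_{/G'}$. When $p$ is a discrete fibration we write this functor as
\[
a\longmapsto\sum_{e\in E_a}q(e),
\]
and we write objects of product groupoids as tensors. Such functors compose by substitution of sums. An isomorphism between two of them is given by bijections of the index sets and isomorphisms of corresponding terms, natural in $a$.

A monoidal decomposition space makes $\Grpd_{/\XX_1}$ a bialgebra \cite[\S9]{GKT1}, whose comultiplication and counit are given by the spans
\[
\XX_1\xleftarrow{d_1}\XX_2\xrightarrow{(d_2,d_0)}\XX_1\times\XX_1,
\qquad
\XX_1\xleftarrow{s_0}\XX_0\longrightarrow1 .
\]
In the locally finite case, homotopy cardinality turns the sums above into the same sums in the vector space on isomorphism classes.

\section{Contractions and partitions}\label{sec:partitions}

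Posets are finite, except for those denoted $\Lambda$, and subsets carry the induced order. A poset is \emph{connected} if its comparability graph is connected and non-empty. A subset $C$ of a preorder is \emph{convex} if $c\le p\le c'$ with $c,c'\in C$ implies $p\in C$. The fibres of a monotone map to a poset are convex.

\begin{defi}[{\cite[\S2]{CF}}]
A \emph{contraction} $P\to Q$ is a monotone surjection with connected fibres such that every cover in $Q$ is the image of a cover in $P$. The objects of $\Kp$ are the connected posets. An arrow $P\pto Q$ is a contraction from a convex subset of $P$ onto $Q$, and arrows compose as partial functions. A \emph{connected directed hereditary species} is a functor $\Kp\to\Grpd$.
\end{defi}

Let $\pi$ be a partition of a poset $P$. We write $P/\pi$ for the set of blocks, with the preorder generated by the images of the relations of $P$. If $S$ is a union of blocks, $\pi|S$ is the induced partition of $S$, and $S/\pi$ means $S/(\pi|S)$. We write $\pi\le\sigma$ if $\pi$ refines $\sigma$, and then $\sigma/\pi$ is the induced partition of $P/\pi$. We identify
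\begin{equation}\label{eq:third}
(P/\pi)/(\sigma/\pi)=P/\sigma ,
\end{equation}
as both preorders are generated by the relations of $P$.

\begin{defi}
A partition $\pi$ of $P$ is \emph{admissible} if its blocks are connected and $P/\pi$ is a poset. The admissible partitions form a poset $\Pi(P)$ under refinement.
\end{defi}

\begin{lem}\label{lem:kernel}
Up to a unique isomorphism of the target, the contractions out of $P$ are the maps $P\to P/\pi$ with $\pi$ admissible.
\end{lem}

\begin{proof}
Let $\pi$ be the kernel of a contraction $P\to Q$, that is, the partition into its fibres. The bijection $P/\pi\to Q$ is monotone. So is its inverse, since the covers of $Q$ generate its order and lift to $P$. Conversely, let $\pi$ be admissible. The images of the covers of $P$ generate the order of $P/\pi$, so they include all its covers.
\end{proof}

\begin{lem}\label{lem:key}
Let $\pi\le\sigma$ be partitions of a poset $P$.
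\begin{enumerate}
\item[(a)] If $C\subseteq P/\pi$ is convex, with preimage $S\subseteq P$, then $S/\pi=C$ as preorders.
\item[(b)] Suppose $\sigma$ is admissible. Then $\pi$ is admissible if and only if $\pi|B$ is admissible for every block $B\in\sigma$.
\item[(c)] Suppose $\pi$ is admissible. Then $\sigma$ is admissible if and only if $\sigma/\pi$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
A sequence of generating relations that starts and ends in $C$ stays in $C$. This proves (a).

In (b) the preorder $P/\sigma$ is a poset, and by~\eqref{eq:third} we may assume this in (c) too. The fibres of $P/\pi\to P/\sigma$ are then convex, so by (a) they are the preorders $B/\pi$ for $B\in\sigma$. Two elements of $P/\pi$ that are each below the other lie in the same fibre. Hence $P/\pi$ is a poset exactly when every $B/\pi$ is, which proves (b).

Finally, shrinking connected subgraphs to points does not change the components of a graph. So if the blocks of $\pi$ are connected, then $B$ is connected exactly when $B/\pi$ is. This proves (c).
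\end{proof}

By (a), a contraction restricts to a contraction over any convex subset of its target. By (c), contractions compose. In particular $\Kp$ is a category.

\section{The decomposition space of a system of minors}\label{sec:minors}

Let $\Lambda$ be a poset with finite intervals, and let $G$ be a groupoid. We attach an object of $G$ to each interval, in such a way that isomorphisms pass to subintervals. The word `minor' is borrowed from matroid theory, as in~\cite{DFM}.

\begin{defi}\label{def:minors}
A \emph{system of minors} on $\Lambda$ assigns an object $M(u,v)$ of $G$ to each $u\le v$. To any two intervals $[u,v]$, $[u',v']$ and any arrow $\phi\colon M(u,v)\to M(u',v')$, it assigns an order isomorphism $s\mapsto\phi s$ from $[u,v]$ to $[u',v']$, and arrows
\[
\phi_{s,t}\colon M(s,t)\to M(\phi s,\phi t)\qquad(u\le s\le t\le v).
\]
We require that
\begin{enumerate}
\item[(i)] these assignments respect identities and composition in $\phi$;
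\item[(ii)] $\phi_{u,v}=\phi$, and the order isomorphism and arrows assigned to $\phi_{s,t}$ are those assigned to $\phi$, restricted to $[s,t]$.
\end{enumerate}
\end{defi}

Let $\XX_n$ be the groupoid whose objects are the chains $u_0\le\dots\le u_n$ in $\Lambda$, and whose arrows $u_\bullet\to u'_\bullet$ are the arrows
\[
\phi\colon M(u_0,u_n)\to M(u'_0,u'_n)\quad\text{with }\phi u_i=u'_i\text{ for all }i .
\]
A monotone map $\theta\colon[m]\to[n]$ acts on objects as in the nerve of $\Lambda$. It sends an arrow $\phi$ to $\phi_{s,t}$, where $s=u_{\theta(0)}$ and $t=u_{\theta(m)}$. By (i) this is a functor $\theta^*\colon\XX_n\to\XX_m$, and by (ii) these functors form a strict simplicial groupoid $\XX$.

\begin{propo}\label{prop:minors}
The active maps of $\XX$ are discrete fibrations with finite fibres, and $\XX$ is a complete, locally discrete decomposition space of locally finite length. The functor $M\colon\XX_1\to G$ is fully faithful, and the comultiplication is
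\[
(u,v)\longmapsto\sum_{u\le s\le v}(u,s)\otimes(s,v).
\]
\end{propo}

\begin{proof}
Let $\theta$ be active and let $u_\bullet\in\XX_n$. The chains $u_\bullet$ and $\theta^*u_\bullet$ have the same end points. So an arrow $\phi$ out of $\theta^*u_\bullet$ has exactly one lift out of $u_\bullet$, namely $\phi$ itself, with target $(\phi u_0,\dots,\phi u_n)$. Thus $\theta^*$ is a discrete fibration.

On objects $\XX$ is the nerve of $\Lambda$, so $\XX$ is a decomposition space by Lemma~\ref{lem:objects}. The homotopy fibre of the long-edge map $\XX_n\to\XX_1$ over $(u,v)$ is the finite set of chains $u=u_0\le\dots\le u_n=v$. This set has at most one element for $n=0$, and contains no strictly increasing chain for large $n$. That gives completeness, local discreteness, the bound on length and the formula. Full faithfulness is the definition of $\XX_1$.
\end{proof}

\section{The decomposition space of a connected directed hereditary species}\label{sec:H}

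Fix $H\colon\Kp\to\Grpd$. An \emph{$H$-structure} is a pair $(P,x)$ with $x\in H[P]$. These are the objects of the Grothendieck construction $\int H$. An arrow $(f,\alpha)\colon(P,x)\to(Q,y)$ consists of $f\colon P\pto Q$ and $\alpha\colon H(f)x\to y$. We call it \emph{canonical} if $\alpha$ is an identity.

\begin{lem}\label{lem:lift}
Let $e\colon X\to Y$ and $e'\colon X\to Z$ be arrows of $\int H$ lying over $f$ and $gf$ respectively. There is a unique arrow $h$ with $he=e'$. It lies over $g$, and is invertible if $g$ is.
\end{lem}

\begin{proof}
Write $e=(f,\alpha)$ and $e'=(gf,\alpha')$. Since $f$ is surjective, $h$ must have the form $(g,\beta)$. The equation $\beta\circ H(g)\alpha=\alpha'$ has a unique solution, and $\beta$ is invertible, because $H$ takes values in groupoids.
\end{proof}

\heading{Minors of $H$-structures}

Let $G$ be the groupoid of finite families of $H$-structures. An arrow is a bijection of index sets together with isomorphisms between corresponding members. A \emph{list} is a family indexed by some $\{1,\dots,k\}$, $k\ge0$. For a family $a=(P_i,x_i)_i$ put
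\[
P_a=\coprod_iP_i,\qquad\Pi(a)=\prod_i\Pi(P_i).
\]
We regard the elements of $\Pi(a)$ as partitions of $P_a$. The least is the partition $\hat0$ into points, and the greatest is the partition $\hat1$ into the $P_i$.

Let $\pi\le\sigma$ in $\Pi(a)$, and let $B\subseteq P_i$ be a block of $\sigma$. By Lemma~\ref{lem:key}(b), the projection $B\to B/\pi$ is an arrow $f\colon P_i\pto B/\pi$ of $\Kp$. Define
\[
a[B/\pi]=(B/\pi,\,H(f)x_i),\qquad M(\pi,\sigma)=\bigl(a[B/\pi]\bigr)_{B\in\sigma}.
\]
We identify $B/\hat0$ with $B$. Then $M(\hat0,\hat1)=a$, while $a|\pi:=M(\hat0,\pi)$ is the family of restrictions to the blocks and $a/\pi:=M(\pi,\hat1)$ is the quotient.

\begin{lem}\label{lem:system}
The families $M(\pi,\sigma)$ form a system of minors on $\Lambda=\coprod_a\Pi(a)$, where $a$ runs over all lists.
\end{lem}

\begin{proof}
Let $\tau$ be a partition between $\pi$ and $\sigma$. By Lemma~\ref{lem:key}(b), it is admissible exactly when all the $\tau|B$ are, for $B\in\sigma$. By (c), this happens exactly when all the $(\tau|B)/\pi$ are. So we have an order isomorphism
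\begin{equation}\label{eq:interval}
[\pi,\sigma]\;\cong\;\prod_{B\in\sigma}\Pi(B/\pi)\;=\;\Pi\bigl(M(\pi,\sigma)\bigr).
\end{equation}
An isomorphism $\phi\colon M(\pi,\sigma)\to M(\pi',\sigma')$, where $\pi',\sigma'\in\Pi(a')$, transports partitions on the right-hand side. This defines $\tau\mapsto\phi\tau$.

Now let $\pi\le\tau\le\rho\le\sigma$, and let $C\in\rho$ be contained in $B\in\sigma$. By Lemma~\ref{lem:key}(a) and~\eqref{eq:third}, $C/\tau$ is the quotient of the convex subset $C/\pi$ of $B/\pi$ by the admissible partition $(\tau|C)/\pi$. Since $H$ is a functor, this gives a canonical arrow
\[
c\colon a[B/\pi]\to a[C/\tau].
\]
Let $B'$, $C'$ and $c'$ correspond to $B$, $C$ and $c$ under $\phi$. The component $\phi_B$ induces an isomorphism of posets $C/\tau\cong C'/\phi\tau$. By Lemma~\ref{lem:lift} there is a unique isomorphism
\[
\psi_C\colon a[C/\tau]\to a'[C'/\phi\tau]\qquad\text{with}\qquad\psi_C\,c=c'\,\phi_B .
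\]
Put $\phi_{\tau,\rho}=(\psi_C)_{C\in\rho}$. Conditions (i) and (ii) hold for the order isomorphisms, since these are given by transport along bijections and the bijections they induce on subquotients. They hold for the arrows by the uniqueness of $\psi_C$, since a composite of arrows $c$ is again such an arrow.
\end{proof}

Let $\XX$ be the decomposition space of this system of minors.

\begin{propo}\label{prop:monoidal}
The decomposition space $\XX$ is monoidal, $\XX_1\simeq G$, and the comultiplication is
\[
\Delta_H(a)=\sum_{\pi\in\Pi(a)}a|\pi\otimes a/\pi .
\]
It is locally finite if and only if all the groupoids $H[P]$ have finite automorphism groups.
\end{propo}

\begin{proof}
For the concatenation $ab$ of two lists we have $\Pi(ab)=\Pi(a)\times\Pi(b)$. Concatenation on objects and disjoint union on arrows make $\XX$ a strict simplicial monoid, with the empty list as unit. The maps $\Lambda\times\Lambda\to\Lambda$ and $1\to\Lambda$ restrict to isomorphisms between intervals, so their nerves are culf. By Lemma~\ref{lem:objects}, the product and unit of $\XX$ are culf.

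Since $M(\hat0,\hat1)=a$, the fully faithful functor $\XX_1\to G$ is an equivalence, and the formula is that of Proposition~\ref{prop:minors}. Finally, the automorphism group of $(P_i,x_i)_i$ contains $\prod_i\operatorname{Aut}(x_i)$ as a subgroup of finite index.
\end{proof}

For example, if $H$ is constant at the one-object groupoid with group $\mathbb Z$, then $\XX$ is not locally finite.

\heading{Comparison with chains of contractions}

It remains to identify $\XX$ with the pseudosimplicial groupoid $\HH$ of \cite[\S6]{CF}. An object of $\HH_n$ is a finite family of chains
\[
X_0\to X_1\to\dots\to X_n
\]
in $\int H$, lying over everywhere defined contractions, with $X_n$ a structure on a point. (For $n\ge1$ the last term is omitted in~\cite{CF}; by Lemma~\ref{lem:lift} it is determined up to a unique isomorphism.) The map $s_i$ repeats $X_i$, and $d_i$ deletes $X_i$ for $i<n$. The map $d_n$ replaces a chain by the family of fibres of $X_0\to\dots\to X_{n-1}$ over the points of $X_{n-1}$. The simplicial identities hold up to the identification of fibres of fibres with fibres.

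\begin{propo}\label{prop:comparison}
The assignment
\[
F(\pi_0\le\dots\le\pi_n)=\bigl(a[B/\pi_0]\to\dots\to a[B/\pi_n]\bigr)_{B\in\pi_n}
\]
defines an equivalence $\XX\simeq\HH$ taking concatenation to disjoint union.
\end{propo}

\begin{proof}
By Lemmas \ref{lem:kernel} and~\ref{lem:lift}, an isomorphism between the first terms of two chains extends to the chains if and only if it respects the kernels of the maps $X_0\to X_i$, and the extension is unique. This defines $F$ on arrows and shows that it is fully faithful in each degree. It is also essentially surjective: given a family of chains, let $a$ list their first terms, and let $\pi_i$ be the kernel of the maps $X_0\to X_i$.

The functors $F$ commute with the degeneracies and with $d_i$ for $i<n$. By Lemma~\ref{lem:key}(a), the fibre of $B/\pi_i\to B/\pi_{n-1}$ over a block $C$ is $C/\pi_i$. So $d_nF$ and $Fd_n$ give the same chains, indexed once by the pairs $C\subseteq B$ and once by the blocks $C\in\pi_{n-1}$. Likewise, $F$ takes concatenation to disjoint union up to reindexing.

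These reindexings, and the identifications in $\HH$, commute with the canonical arrows from the members of $a$. Between two of the families involved there is at most one isomorphism with this property. Indeed, distinct members come from disjoint subsets of $P_a$, which forces the bijection of indices, and Lemma~\ref{lem:lift} forces the components. Hence all coherence diagrams commute.
\end{proof}

Propositions \ref{prop:minors}, \ref{prop:monoidal} and~\ref{prop:comparison} prove part (1) of the Theorem.

\section{Cuts and the comodule bialgebra}\label{sec:comodule}

\heading{The bialgebra of cuts}

For a family $a$ and a convex subset $S\subseteq P_a$, let $a|S$ be the family of restrictions of $a$ to the connected components of $S$. The directed restriction species underlying $H$ has the following simplicial groupoid $\RR$ \cite[\S7]{CF}. An $n$-simplex is a family $a$ with a monotone map $P_a\to\{1<\dots<n\}$, whose fibres are called layers. Inner faces merge adjacent layers, outer faces restrict to the complement of an outer layer, and degeneracies insert empty layers.

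\begin{propo}\label{prop:R}
$\RR$ is a monoidal decomposition space with $\RR_1=G$ and comultiplication
\[
\Delta_R(a)=\sum_{D}a|D\otimes a|D^c ,
\]
where $D$ runs over the lower sets of $P_a$ and $D^c$ is the complement. The counit $\varepsilon_R$ is $1$ on the empty family and $0$ on all others.
\end{propo}

\begin{proof}
In Section~\ref{sec:H}, replace $\Pi(a)$ by the poset of lower sets of $P_a$, and take the minor of $D\subseteq D'$ to be $a|(D'\setminus D)$. The map $E\mapsto E\setminus D$ identifies $[D,D']$ with the lower sets of this minor. With this in place of~\eqref{eq:interval}, and with restrictions as the arrows $c$, the proofs of Lemma~\ref{lem:system} and Proposition~\ref{prop:monoidal} give a monoidal decomposition space with the stated operations.

Send a chain $D_0\subseteq\dots\subseteq D_n$ to the family $a|(D_n\setminus D_0)$ with layers $D_i\setminus D_{i-1}$. The arrows between chains are by definition the isomorphisms of these layered families. Up to isomorphism, every layered family arises with $D_0=\varnothing$ and $D_n=P_a$. Deleting or repeating $D_i$ gives the operators of $\RR$, coherently by the last paragraph of the proof of Proposition~\ref{prop:comparison}. So this is an equivalence with $\RR$.
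\end{proof}

\heading{The coaction}

Let $\mathcal A$ and $\mathcal B$ be the incidence bialgebras of $\RR$ and $\HH$. Both have underlying algebra $\Grpd_{/G}$ with disjoint union, so $\Delta_H$ makes $\mathcal A$ a left $\mathcal B$-comodule. To be a \emph{comodule bialgebra} means that the product, unit, comultiplication and counit of $\mathcal A$ are comodule maps. The following is part (2) of the Theorem.

\begin{propo}\label{prop:comodule}
$\mathcal A$ is a left comodule bialgebra over $\mathcal B$.
\end{propo}

\begin{proof}
For the product and the unit, the condition is that $\Delta_H$ is an algebra map, which we know. For the counit, $(\id\otimes\varepsilon_R)\Delta_H(a)$ is the empty family if $a$ is empty, and the empty sum otherwise, as required. It remains to show that
\begin{equation}\label{eq:comodule}
(\id\otimes\Delta_R)\,\Delta_H\;\cong\;\mu_{13}\,(\Delta_H\otimes\Delta_H)\,\Delta_R ,
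\end{equation}
where $\mu_{13}(p\otimes q\otimes r\otimes s)=pr\otimes q\otimes s$.

Evaluate both sides at $a$. Since the order of $P_a/\pi$ is generated by that of $P_a$, a subset of $P_a/\pi$ is a lower set exactly when its preimage is. So the left side is indexed by the pairs $(\pi,D)$, where $\pi\in\Pi(a)$ and $D$ is a lower set of $P_a$ which is a union of blocks of $\pi$. The right side is indexed by the triples $(D,\pi',\pi'')$, where $D$ is a lower set, $\pi'\in\Pi(a|D)$ and $\pi''\in\Pi(a|D^c)$.

Let $\sigma_D$ be the partition of $P_a$ into the components of $D$ and of $D^c$. Every relation between two different blocks goes from $D$ to $D^c$, so $\sigma_D$ is admissible. As the blocks of $\pi$ are connected, $D$ is a union of them exactly when $\pi\le\sigma_D$. Lemma~\ref{lem:key}(b) now says that
\[
(\pi,D)\longmapsto(D,\,\pi|D,\,\pi|D^c)
\]
is a bijection of the index sets. By functoriality of $H$, the corresponding term on either side is
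\[
a|\pi\;\otimes\;\bigl(a[C/\pi]\bigr)_{C\in\sigma_D,\ C\subseteq D}\;\otimes\;\bigl(a[C/\pi]\bigr)_{C\in\sigma_D,\ C\subseteq D^c}.
\]
For the left side we use that the images of $D$ and $D^c$ in $P_a/\pi$ are $D/\pi$ and $D^c/\pi$, by Lemma~\ref{lem:key}(a), and that their components are the $C/\pi$. These identifications commute with the canonical arrows from the members of $a$, so they are natural in $a$ by Lemma~\ref{lem:lift}.
\end{proof}

\begin{exa}
Let $H[P]$ be a point if $P$ is a rooted tree, and empty otherwise. The admissible partitions of a tree are its partitions into subtrees, so $\Pi(P)$ is the Boolean lattice on the edges. The minor of two sets of edges $E\subseteq E'$ is the forest obtained by contracting $E$ and deleting the edges outside $E'$. Proposition~\ref{prop:comodule} gives the comodule bialgebra of trees of~\cite{CEM}, in the form in which it appears in~\cite{CF}.
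\end{exa}

\section{The operadic category of a connected directed hereditary species}\label{sec:operadic}

Let $\mathbb F$ be the category of the sets $\{1,\dots,n\}$ and all maps. For a map $g$ in $\mathbb F$ and a point $i$ of its target, let $\epsilon_{g,i}$ be the increasing enumeration of the preimage of $i$, and let $g^{-1}(i)\in\mathbb F$ be its domain. For a composite $gf$, define $f_i\colon(gf)^{-1}(i)\to g^{-1}(i)$ by $\epsilon_{g,i}\,f_i=f\,\epsilon_{gf,i}$. We use the definition of~\cite{BM} in the form given in~\cite{GKW}.

\begin{defi}
An \emph{operadic category} is a category $\mathbb O$ with a chosen terminal object in each connected component, a \emph{cardinality} functor $|-|\colon\mathbb O\to\mathbb F$, and a \emph{fibre functor} $\mathbb O/Z\to\mathbb O$ for each object $Z$ and each $i\in|Z|$. The latter is written $g\mapsto g^{-1}(i)$ on objects and $f\mapsto f_i$ on arrows. The axioms are:
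\begin{enumerate}
\item[(A1)] the chosen terminal objects have cardinality $1$;
\item[(A2)] the fibres of identities are chosen terminal objects;
\item[(A3)] the cardinality functor preserves the objects $g^{-1}(i)$ and the arrows $f_i$;
\item[(A4)] if $Z$ is a chosen terminal object, its fibre functor is the domain functor;
\item[(A5)] for $W\xrightarrow{h}X\xrightarrow{f}Y\xrightarrow{g}Z$, $i\in|Z|$, $j\in|g^{-1}(i)|$ and $k=\epsilon_{|g|,i}(j)$, we have $(f_i)^{-1}(j)=f^{-1}(k)$ and $(h_i)_j=h_k$.
\end{enumerate}
An \emph{operadic functor} is a functor preserving all this structure strictly.
\end{defi}

For $H\colon\Kp\to\Set$, let $\mathbb H$ be the category of $H$-structures whose underlying set lies in $\mathbb F$. Its arrows $(P,x)\to(Q,y)$ are the contractions $f$ with $H(f)x=y$. The following is part (3) of the Theorem.

\begin{propo}\label{prop:operadic}
$\mathbb H$ is an operadic category, and $H\mapsto\mathbb H$ is a functor to operadic categories.
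\end{propo}

\begin{proof}
The cardinality is the underlying set; this functor is faithful. Choose all the objects of cardinality $1$. An object $(P,x)$ maps to exactly one of them, namely $(1,H(P\to1)x)$, and does so uniquely. This target is constant along arrows, so it is terminal in the component of $(P,x)$.

Let $g\colon(Q,y)\to Z$ and $i\in|Z|$. Give the domain of $\epsilon_{g,i}$ the partial order induced from $Q$. The partial function $r_{g,i}$ inverse to $\epsilon_{g,i}$ is then an arrow of $\Kp$. Define $g^{-1}(i)$ to be this poset with the structure $H(r_{g,i})y$. For $f\colon X\to(Q,y)$, the function $f_i$ is a contraction by Lemma~\ref{lem:key}(a). It is an arrow $(gf)^{-1}(i)\to g^{-1}(i)$ of $\mathbb H$, as we see by applying $H$ to the equality of partial functions
\[
f_i\,r_{gf,i}=r_{g,i}\,f .
\]

Axioms (A1)--(A3) hold by construction. On objects, (A4) and (A5) follow by applying $H$ to
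\[
r_{g,1}=\id\quad\text{when }|Z|=1,
\qquad\qquad
r_{f_i,j}\,r_{gf,i}=r_{f,k}.
\]
The second equality holds because $\epsilon_{gf,i}\,\epsilon_{f_i,j}$ is an increasing enumeration of the preimage of $k$ under $f$. The remaining conditions, including functoriality of the fibre functors, equate parallel arrows. In each case both arrows are the same restriction of the same function, with source and target enumerated increasingly, so they are equal.

A natural transformation $t\colon H\to H'$ gives the functor $(P,x)\mapsto(P,t_Px)$. It preserves cardinalities and chosen terminal objects, and it preserves fibres by naturality at the arrows $r_{g,i}$.
\end{proof}

\section{The non-connected case}\label{sec:collapse}

\heading{Collapse maps}

A \emph{collapse} is a monotone surjection $f$ such that $f(p)<f(p')$ implies $p<p'$. A \emph{directed hereditary species} is a functor $H\colon\Dp\to\Grpd$, where $\Dp$ is defined like $\Kp$ using all posets and collapses \cite[\S9]{CF}. The objects $\HH$ and $\mathbb H$ are defined as before, from structures on non-empty posets.

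In this section, call a partition \emph{admissible} if the following holds for any two distinct blocks $B,B'$: when some element of $B$ is below some element of $B'$, all of $B$ is below all of $B'$. This condition passes to any union of blocks, and it holds for the partitions into points and into one block.

\begin{lem}\label{lem:collapse}
Lemmas \ref{lem:kernel} and~\ref{lem:key} hold for collapses and these admissible partitions.
\end{lem}

\begin{proof}
If $\pi$ is admissible, then being entirely below is a strict order on the blocks, and it is the strict order of $P/\pi$. So $P\to P/\pi$ is a collapse. Conversely, for $p,p'$ in different fibres of a collapse $f\colon P\to Q$, we have $p<p'$ if and only if $f(p)<f(p')$. So the kernel $\pi$ is admissible and $Q\cong P/\pi$.

Part (a) of Lemma~\ref{lem:key} does not mention admissibility. In (b), two blocks of $\pi$ lying in different blocks of $\sigma$ inherit the condition from $\sigma$, and for two blocks inside $B\in\sigma$ it is the condition on $\pi|B$. In (c), elements of different blocks of $\pi$ compare in $P$ exactly as their images do in $P/\pi$, so the conditions on $\sigma$ and $\sigma/\pi$ coincide.
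\end{proof}

\begin{propo}
Parts \textup{(1)} and \textup{(3)} of the Theorem hold for directed hereditary species.
\end{propo}

\begin{proof}
By Lemma~\ref{lem:collapse} and the remarks before it, Sections \ref{sec:H} and~\ref{sec:operadic} apply as written, with $\Dp$ for $\Kp$ and collapses for contractions.
\end{proof}

\heading{The comodule condition}

Now let $a|S$ be the family of restrictions of $a=(P_i,x_i)_i$ to the non-empty sets $S\cap P_i$. Proposition~\ref{prop:R} holds with the same proof, so we again have bialgebras $\mathcal A$ and $\mathcal B$ and a coaction $\Delta_H$. Proposition~9.21 of~\cite{CF} asserts that $\mathcal A$ is always a comodule bialgebra. However, a cut need no longer determine an admissible partition.

\begin{propo}\label{prop:sharp}
For a directed hereditary species $H$, the bialgebra $\mathcal A$ is a left comodule bialgebra over $\mathcal B$ if and only if every poset $P$ with $H[P]\neq\varnothing$ is a chain or an antichain.
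\end{propo}

\begin{proof}
As in Proposition~\ref{prop:comodule}, only~\eqref{eq:comodule} is in question. The map $(\pi,D)\mapsto(D,\pi|D,\pi|D^c)$ is still an injection between the two finite index sets, with naturally isomorphic terms. So \eqref{eq:comodule} holds exactly when this map is surjective for every $a$.

Let $\sigma_D$ now be the partition into the non-empty sets $D\cap P_i$ and $D^c\cap P_i$. If $\sigma_D$ is admissible, then by (b) every triple with first entry $D$ is in the image. If it is not, the triple $(D,\hat1,\hat1)$ is missed. The condition is therefore that, whenever $H[P]\ne\varnothing$, every proper non-empty lower set $D\subset P$ gives an admissible partition $\{D,D^c\}$.

Chains and antichains have this property. Suppose that $P$ has it and is not an antichain. Choose a minimal element $m$ lying below some other element. Taking $D=\{m\}$ shows that $m$ is the least element. For any $p$, the lower set $\{q:q\le p\}$ contains $m$, so it lies entirely below its complement. Hence $p$ is comparable with every element, and $P$ is a chain.
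\end{proof}

Schmitt's hereditary species are supported on antichains, so they satisfy the condition, in agreement with~\cite{Car}.

\begin{exa}
Let $H$ be the terminal directed hereditary species, and let $P=\{p,q,r\}$ with the single relation $p<q$. The admissible partitions are $p|q|r$, $pq|r$ and $pqr$. Their quotients have $6$, $4$ and $2$ lower sets, so the left side of~\eqref{eq:comodule} has $12$ terms. On the right side, the lower sets
\[
\varnothing,\quad\{p\},\quad\{r\},\quad\{p,q\},\quad\{p,r\},\quad P
\]
contribute $3+2+2+2+2+3=14$ terms. Thus the identity fails even at the level of vector spaces. The count is the same if empty restrictions are kept as members of a family instead of being discarded.
\end{exa}

\end{document}
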